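\documentclass[10pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\numberwithin{equation}{section}

\begin{document}
\title[Continuity of the cone spectral radius by iteration]
{Continuity of the cone spectral radius\\ by monotone iteration}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $f\colon C\to C$ be a continuous compact homogeneous order-preserving map
on a closed cone in a Banach space. Lemmens and Nussbaum proved, with the fixed
point index, that the cone spectral radius is continuous at $f$ if $r_C(f)$ is
zero or can be approached from below by positive numbers outside the cone
spectrum. We give a short proof from the definitions, based on the equation
$x=f(x)+u$. It uses only monotone iteration and the extraction of convergent
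subsequences. No index, topological fixed point theorem or Krein-Rutman theorem
is needed, and the nonlinear Krein-Rutman theorem follows as a corollary.
\end{abstract}

\maketitle

\section{Introduction}
The spectral theory of continuous compact homogeneous order-preserving maps
$f\colon C\to C$ on a closed cone $C$ goes back to Krein and Rutman \cite{KR}.
Its basic objects are the {\em cone spectrum},
\[
\sigma_C(f)=\{\lambda\geq 0\colon f(x)=\lambda x\mbox{ for some }
x\in C\setminus\{0\}\},
\]
and the {\em cone spectral radius} of Mallet-Paret and Nussbaum \cite{MN},
\[
r_C(f)=\sup_{x\in C}\,\limsup_{n\to\infty}\|f^n(x)\|^{1/n}.
\]
Let $f_1,f_2,\ldots$ be maps of the same kind, and write $f_k\to f$ if
\[
\|f_k-f\|_C=\sup\{\|f_k(x)-f(x)\|\colon x\in C\mbox{ and }\|x\|\leq 1\}
\]
tends to $0$. One would like to conclude that
\begin{equation}\label{eq:cont}
\lim_{k\to\infty}r_C(f_k)=r_C(f).
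\end{equation}

Lemmens and Nussbaum \cite{LN} showed that this can fail. Their main theorem
\cite[Theorem 2.5]{LN} says that (\ref{eq:cont}) does hold if $r_C(f)=0$, or if
$r_C(f)$ is the limit of a strictly increasing sequence of positive numbers
outside $\sigma_C(f)$. For the upper estimate of $r_C(f_k)$ they use the
nonlinear Krein-Rutman theorem, which provides an eigenvector with eigenvalue
$r_C(f_k)$. For the lower estimate they use the homotopy, commutativity and
normalization properties of the fixed point index, together with an index
computation of Nussbaum \cite[Theorem 2.1]{Nu}. Lu and Zhang \cite{LZ} have
recently shown that (\ref{eq:cont}) always holds in finite dimensions. For
their results on Banach lattices they quote the theorem from \cite{LN}.

In this note we prove the theorem of Lemmens and Nussbaum, in the same
generality, without any of these tools. Call $f$ {\em solvable} if for every
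$u\in C$ the equation
\begin{equation}\label{eq:main}
x=f(x)+u
\end{equation}
has a solution $x\in C$. We will see that a solvable map has cone spectral
radius at most $1$, that a limit of non-solvable maps has cone spectral radius
at least $1$, and that a limit of solvable maps is solvable unless it has $1$
as an eigenvalue. The theorem follows from these three facts by scaling.
Section 2 contains the whole proof, and Section 3 records two by-products.

Several of the ingredients are known. For linear maps the relation between
(\ref{eq:main}) and the spectral radius is classical, see for instance
\cite{TS}, and so is monotone iteration for compact maps, see \cite{Kra}.
Normalizing an unbounded orbit at the terms where its norm reaches a new
maximum is a device of Bonsall \cite{Bon}, and Lemma \ref{lem:bound} is in
substance the order argument behind Nussbaum's index computation \cite{Nu}. The
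closest argument that we know of is Step 2 in the proof of
\cite[Theorem A]{LZ}. There Lu and Zhang solve inhomogeneous equations for the
approximating maps by monotone iteration, and normalize the solutions to get an
eigenvector of a limit map, much as in Lemma \ref{lem:closed} below. They work
in finite dimensions, and bound the iteration by a multiple of an eigenvector
in the relative interior of the cone, obtained from the nonlinear Krein-Rutman
theorem. Such a bound is not available in a general cone. Our main observation,
Lemma \ref{lem:iter}, is that none is needed, because an unbounded iteration
itself gives a lower bound for the cone spectral radius. This one lemma serves
for both the upper and the lower estimate.

\section{Solvability and the cone spectrum}
Let $X$ be a real Banach space and let $C\subseteq X$ be a {\em closed cone},
that is, a closed convex set with $tC\subseteq C$ for $t\geq 0$ and
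$C\cap(-C)=\{0\}$. We do not assume that $C$ is normal or has interior points.
We write $x\leq y$ for $y-x\in C$. As $C$ is closed, such inequalities pass to
the limit. By $\mathcal{F}$ we denote the set of continuous maps
$f\colon C\to C$ that are {\em compact} (bounded sets have relatively compact
images), {\em homogeneous} ($f(tx)=tf(x)$ for $t\geq 0$) and
{\em order-preserving} ($x\leq y$ implies $f(x)\leq f(y)$). If
$f\in\mathcal{F}$ and $t\geq 0$, then $tf\in\mathcal{F}$ and
$r_C(tf)=t\,r_C(f)$.

The first lemma collects what we need about limits.

\begin{lemma}\label{lem:limit}
Let $f_k\to f$ in $\mathcal{F}$ and let $(w_k)_k$ be a sequence in $C$.
\begin{enumerate}[(i)]
\item If $(w_k)_k$ is bounded, then $(f_k(w_k))_k$ has a convergent
subsequence. If $w_k\to w$, then $f_k(w_k)\to f(w)$.
\item Let $x_k=f_k(w_k)+u_k$, where $(u_k)_k$ is a bounded sequence in $C$. If
$\|w_k\|\leq\|x_k\|$ and $\|x_k\|\to\infty$, then there is a unit vector
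$y\in C$ such that, along a subsequence,
\[
x_k/\|x_k\|\to y\mbox{\quad and\quad}f_k(x_k)/\|x_k\|\to f(y).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) holds because $\|f_k(w_k)-f(w_k)\|\leq\|f_k-f\|_C\|w_k\|$ and $f$ is
compact and continuous. For (ii), put
\[
y_k=x_k/\|x_k\|=f_k(w_k/\|x_k\|)+u_k/\|x_k\|.
\]
The last term tends to $0$. So by (i) a subsequence of $(y_k)_k$ converges to a
unit vector $y\in C$, and along it $f_k(y_k)\to f(y)$.
\end{proof}

We now prove the three facts about solvable maps.

\begin{lemma}\label{lem:bound}
If $f\in\mathcal{F}$ is solvable, then $r_C(f)\leq 1$.
\end{lemma}
\begin{proof}
It suffices to show that the orbit $(f^n(u))_{n\geq 0}$ of each $u\in C$ is
bounded. Take $x\in C$ with $x=f(x)+u$. Then $u\leq x$ and $f(x)\leq x$, so
$f^n(u)\leq x$ for all $n$. If the orbit is unbounded, let $x_k$ be its first
term of norm greater than $k+\|u\|$, and let $w_k$ be the preceding term. Lemma
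\ref{lem:limit}(ii) applies with $f_k=f$ and $u_k=0$. Dividing $x_k\leq x$ by
$\|x_k\|$ and passing to the limit, we get a unit vector $y\in C$ with
$y\leq 0$. This contradicts $C\cap(-C)=\{0\}$.
\end{proof}

The second fact is where monotone iteration enters.

\begin{lemma}\label{lem:iter}
If $f_k\to f$ in $\mathcal{F}$ and no $f_k$ is solvable, then $y\leq f(y)$ for
some unit vector $y\in C$, and $r_C(f)\geq 1$. In particular, every
$g\in\mathcal{F}$ with $r_C(g)<1$ is solvable.
\end{lemma}
\begin{proof}
Fix $k$ and choose $u_k\in C$ such that $x=f_k(x)+u_k$ has no solution in $C$.
By homogeneity we may take $\|u_k\|\leq 1$. Define
\[
z_0=0\mbox{\quad and\quad}z_{n+1}=f_k(z_n)+u_k\mbox{\quad for }n\geq 0.
\]
As $z_0\leq z_1$ and $f_k$ is order-preserving, $z_n\leq z_{n+1}$ for all $n$.
Suppose that $(z_n)_n$ is bounded. Then it is relatively compact, since $f_k$
is compact. Each cluster point is an upper bound for all the $z_n$, so any two
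cluster points $p$ and $q$ satisfy $p\leq q\leq p$ and are equal. Hence
$(z_n)_n$ converges, and its limit solves $x=f_k(x)+u_k$, contrary to the
choice of $u_k$.

Thus $(z_n)_n$ is unbounded. Let $x_k$ be its first term of norm greater than
$k$, and let $w_k$ be the preceding term. Then $\|w_k\|\leq k<\|x_k\|$ and
\[
x_k=f_k(w_k)+u_k\leq f_k(x_k)+u_k.
\]
Divide by $\|x_k\|$ and let $k\to\infty$. Lemma \ref{lem:limit}(ii) gives a
unit vector $y\in C$ with $y\leq f(y)$, and so $y\leq f^n(y)$ for all $n$. If
$r_C(f)<1$, then $f^n(y)\to 0$ and $y\leq 0$, a contradiction. The last
assertion is the case of the constant sequence $f_k=g$.
\end{proof}

The third fact is the only one that involves the cone spectrum.

\begin{lemma}\label{lem:closed}
If $f_k\to f$ in $\mathcal{F}$, each $f_k$ is solvable, and
$1\notin\sigma_C(f)$, then $f$ is solvable.
\end{lemma}
\begin{proof}
Given $u\in C$, choose $x_k\in C$ with $x_k=f_k(x_k)+u$. If
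$\|x_k\|\to\infty$, divide this equation by $\|x_k\|$. Lemma
\ref{lem:limit}(ii), with $w_k=x_k$ and $u_k=u$, then gives a unit vector
$y\in C$ with $y=f(y)$, which is excluded. So $(x_k)_k$ has a bounded
subsequence. By the equation and Lemma \ref{lem:limit}(i), a further
subsequence converges to some $x\in C$, and $x=f(x)+u$.
\end{proof}

Applying these lemmas to the maps $\lambda^{-1}f_k$ gives the two estimates of
\cite[Lemma 2.3 and Theorem 2.4]{LN}.

\begin{theorem}\label{thm:semi}
If $f_k\to f$ in $\mathcal{F}$, then
\begin{enumerate}[(i)]
\item $\limsup_{k\to\infty}r_C(f_k)\leq r_C(f)$, and
\item $\liminf_{k\to\infty}r_C(f_k)\geq\lambda$ whenever $0<\lambda<r_C(f)$ and
$\lambda\notin\sigma_C(f)$.
\end{enumerate}
\end{theorem}
\begin{proof}
(i) Let $\lambda>r_C(f)$ and suppose that $r_C(f_k)>\lambda$ for infinitely
many $k$. For these $k$ the map $\lambda^{-1}f_k$ is not solvable, by Lemma
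\ref{lem:bound}. Lemma \ref{lem:iter} gives $r_C(\lambda^{-1}f)\geq 1$, a
contradiction.

(ii) Suppose that $r_C(f_k)<\lambda$ for infinitely many $k$. For these $k$ the
map $\lambda^{-1}f_k$ is solvable, by the last assertion of Lemma
\ref{lem:iter}. As $1\notin\sigma_C(\lambda^{-1}f)$, the map $\lambda^{-1}f$ is
solvable by Lemma \ref{lem:closed}. Lemma \ref{lem:bound} gives
$r_C(\lambda^{-1}f)\leq 1$, a contradiction.
\end{proof}

The theorem of Lemmens and Nussbaum is now immediate.

\begin{theorem}\label{thm:main}
Let $f\in\mathcal{F}$. Assume that $r_C(f)=0$, or that $r_C(f)$ is the limit of
a sequence $0<a_1<a_2<\ldots$ with $a_j\notin\sigma_C(f)$ for all $j$. Then
$r_C(f_k)\to r_C(f)$ whenever $f_k\to f$ in $\mathcal{F}$.
\end{theorem}
\begin{proof}
By Theorem \ref{thm:semi}(i) we only need
$\liminf_{k\to\infty}r_C(f_k)\geq r_C(f)$. This is clear if $r_C(f)=0$.
Otherwise take $\lambda=a_j$ in Theorem \ref{thm:semi}(ii) and let
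$j\to\infty$.
\end{proof}

\section{Eigenvectors}
Neither result in this section is needed for Theorem \ref{thm:main}. The first
is the nonlinear Krein-Rutman theorem, which in \cite{LN} is derived from
\cite{Nu} and used as a tool. Here it is a consequence of the lemmas.

\begin{corollary}
If $f\in\mathcal{F}$ and $r_C(f)>0$, then $r_C(f)\in\sigma_C(f)$.
\end{corollary}
\begin{proof}
Scale $f$ so that $r_C(f)=1$, and suppose that $1\notin\sigma_C(f)$. The maps
$(1-1/k)f$ are solvable by Lemma \ref{lem:iter}, so $f$ is solvable by Lemma
\ref{lem:closed}. The maps $(1+1/k)f$ are not solvable by Lemma
\ref{lem:bound}, so Lemma \ref{lem:iter} gives a unit vector $y\in C$ with
$y\leq f(y)$. Take $x\in C$ with $x=f(x)+y$. If $ny\leq x$, then
$(n+1)y\leq f(ny)+y\leq x$. By induction $y\leq x/n$ for all $n\geq 1$, so
$y\leq 0$, a contradiction.
\end{proof}

In a remark after \cite[Theorem 2.4]{LN}, Lemmens and Nussbaum point out that
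the index also produces eigenvectors for perturbations of $f$ that are neither
homogeneous nor order-preserving. Monotone iteration does not apply to such
maps. We can, however, replace it by Schauder's theorem: a continuous self-map
of a non-empty closed convex subset of $X$ with relatively compact image has a
fixed point. Write $\Sigma=\{x\in C\colon\|x\|=1\}$.

\begin{corollary}
Let $f\in\mathcal{F}$, $0<\lambda<r_C(f)$ and $\lambda\notin\sigma_C(f)$. If
the continuous compact maps $h_k\colon\Sigma\to C$ converge to $f$ uniformly on
$\Sigma$, then for all large $k$ the map $h_k$ has an eigenvector in $\Sigma$
with eigenvalue at least $\lambda$.
\end{corollary}
\begin{proof}
We may take $\lambda=1$. Extend $h_k$ homogeneously to a continuous compact map
on $C$. The proofs of Lemmas \ref{lem:limit} and \ref{lem:closed} do not use
the ordering, so they apply to the $h_k$. As $f$ is not solvable by Lemma
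\ref{lem:bound}, neither is $h_k$ for large $k$. Fix such a $k$, and $u\in C$
for which $x=h_k(x)+u$ has no solution in $C$. For $\epsilon>0$, Schauder's
theorem on $\{x\in C\colon\|x\|\leq 1\}$ gives a point $x_\epsilon$ with
\[
x_\epsilon=(h_k(x_\epsilon)+\epsilon u)/t_\epsilon,\mbox{\quad where }
t_\epsilon=\max\{1,\|h_k(x_\epsilon)+\epsilon u\|\}.
\]
If $t_\epsilon=1$, then $x_\epsilon/\epsilon$ would solve $x=h_k(x)+u$. So
$t_\epsilon>1$ and $x_\epsilon\in\Sigma$. Let $\epsilon\to 0$ along a sequence
for which $h_k(x_\epsilon)$ converges, say to $v$. Then
$t_\epsilon\to\|v\|\geq 1$ and $x_\epsilon\to v/\|v\|$, so $h_k(v/\|v\|)=v$.
\end{proof}

\end{document}
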